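\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{The Maximum Number of Zero-Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\'onyai, Babai and Ganapathy proved that $m$ polynomials of degree $d\ge2$ in $n$ variables have at most $\binom{md}{n}$ zero-patterns, and that this is optimal within a factor $7.25^n$ when $m\ge nd$. We show that the best constant in place of $7.25$, as $n\to\infty$, is $(9/8)^9=2.886\ldots$. When $m$ is large, we improve their upper bound by a factor of about $n+1$ and give almost matching examples. We also determine the maximum up to a factor $C^n$ for all $m\geq n$ and all $d$.
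\end{abstract}
\maketitle

\section{Introduction}

Fix a field $F$ and write $[m]=\{1,\dots,m\}$. Given polynomials $f_1,\dots,f_m$ in $n$ variables over $F$, the \emph{zero-pattern} of a point $u\in F^n$ is the set
\[\{i\in[m] : f_i(u)=0\}.\]
We denote by $Z_F(n,m,d)$ the largest number of distinct zero-patterns of $m$ polynomials of degree at most $d$ in $n$ variables. Upper bounds on this number are used in quantifier elimination, in complexity theory and in incidence geometry, see \cite{Hei,RBG,MST,BP}.

Heintz \cite{Hei} proved that $Z_F(n,m,d)\le(1+md)^n$. For $m\ge n$, R\'onyai, Babai and Ganapathy \cite{RBG} obtained the bound $\sum_{j\le n}\binom mj$ when $d=1$, which generic hyperplanes attain, and
\begin{equation}\label{eq:RBG}
Z_F(n,m,d)\le\binom{md}{n}\qquad\text{when } d\ge2.
\end{equation}
They also showed that \eqref{eq:RBG} is optimal within a factor $7.25^n$ if $m\ge nd$. Following Jeronimo and Sabia \cite{JS}, Basu and Parida \cite[Theorem 1]{BP} bound the number of zero-patterns on a variety of dimension $n$ and degree $D$ by $D\sum_{j\le n}\binom mj d^j$. Their bound is sharp for the sum of the degrees of the loci of the patterns, but that sum may count one pattern many times. In affine space, both bounds are asymptotic to $d^n\binom mn$ as $m\to\infty$. We know of no work that closes the exponential gap left in \cite{RBG}.

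Here we determine how far \eqref{eq:RBG} is from the truth. Over an infinite field and in the range $m\ge nd$, the largest loss is $(\gamma+o(1))^n$, where
\[\gamma=(9/8)^9=2.88650\ldots.\]
For $d\ge5$, every field and every $m$, we prove the new upper bound
\begin{equation}\label{eq:new}
Z_F(n,m,d)\le\sum_{j<n}\binom mj+\frac{d^n+n}{n+1}\binom mn,
\end{equation}
and a slightly weaker one for $d=2,3,4$. Over an algebraically closed field, the coefficient of $\binom mn$ in \eqref{eq:new} cannot be lowered by more than $\ln(n+1)/(n+1)$. Finally, we treat arbitrarily large degrees, where \eqref{eq:RBG} can lose more than any factor $C^n$.

\medskip

Section~\ref{sec:graphs} builds polynomials from graphs and counts their patterns through standard monomials. Section~\ref{sec:upper} proves \eqref{eq:new} by a weighted double count. The examples for large $m$ are constructed in Section~\ref{sec:orchard}. Section~\ref{sec:conclusion} assembles the main theorem and then deals with large degrees.

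\section{A lower bound from graphs}\label{sec:graphs}

Throughout this section the field $F$ is infinite. We first reduce the construction of zero-patterns to a counting problem in graphs of bounded degree. We solve this problem for $m=nd$, and a shadow argument then gives all $m\ge nd$.

\subsection{Standard covers}

\begin{definition}
Let $\Gamma$ be a graph on $[m]$. A \emph{piece} is a single vertex or an edge, regarded as a subset of $[m]$. The \emph{cost} of $S\subseteq[m]$ is the least number of pieces whose union is $S$. We write $h_j(\Gamma)$ for the number of sets of cost $j$.
\end{definition}

\begin{lemma}\label{lem:realize}
If $\Gamma$ has maximum degree at most $d-1$, then $Z_F(n,m,d)\ge\sum_{j\le n}h_j(\Gamma)$.
\end{lemma}

\begin{proof}
Identify $F^n$ with the space of monic univariate polynomials $P$ of degree $n$. Choose distinct elements $t_e\in F$, one for each piece $e$, and a further element $t_*$. Then $f_i(P)=\prod_{e\ni i}P(t_e)$ has degree at most $d$ in the coefficients of $P$. If $A$ is a set of at most $n$ pieces, the zero-pattern of $(T-t_*)^{n-|A|}\prod_{e\in A}(T-t_e)$ is the union of the pieces in $A$.
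\end{proof}

Different sets of pieces may have the same union. We keep the least one in a monomial order, as is done with equivalent monomials in the footprint method of coding theory, see \cite{GH} or \cite[\S2.2]{CNS}.

\begin{lemma}\label{lem:shadow}
Let $1\le n\le j$. If $h_j(\Gamma)=\binom yj$ for a real number $y\ge j$, then $h_n(\Gamma)\ge\binom yn$.
\end{lemma}

\begin{proof}
Attach to a set $A$ of pieces the monomial $X^A=\prod_{e\in A}X_e$, and fix a graded monomial order. Call $A$ \emph{standard} if $X^A$ is least among the sets with the same union. There are exactly $h_j(\Gamma)$ standard sets of size $j$.

Every subset $B$ of a standard set $A$ is standard. Indeed, suppose that $B'$ has the same union as $B$ and $X^{B'}<X^B$. Then $(A\setminus B)\cup B'$ has the same union as $A$, and its monomial divides $X^{A\setminus B}X^{B'}<X^A$, a contradiction.

The claim now follows from Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov}: the members of a family of $\binom yj$ sets of size $j$ have at least $\binom yn$ subsets of size $n$.
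\end{proof}

\subsection{Graphs with many sets of small cost}

For $g>0$ set
\[\Phi(g)=\frac{(g+1)^{g+1}}{g^g},\qquad\text{and let}\quad b_d=\Phi(d^2-1)<ed^2.\]
We use the standard estimates
\begin{equation}\label{eq:Phi}
\frac{\Phi(g)^N}{eN}\le\binom{gN+N}{N}\le\Phi(g)^N,\qquad \Phi(g)\ge e\sqrt{g(g+1)}.
\end{equation}
In particular $\binom{Nd^2}{N}\le b_d^N$. The degree $d=4$ requires a special graph.

\begin{lemma}\label{lem:tetra}
For the truncated tetrahedron, which is a cubic graph on $12$ vertices, the polynomial $Q(x)=\sum_jh_jx^j$ is
\[Q(x)=1+30x+313x^2+1324x^3+1929x^4+486x^5+13x^6.\]
Moreover $Q(x)/x^3\ge3125$ for $0<x\le1$.
\end{lemma}

\begin{proof}
The vertices are the pairs $(i,j)$ of distinct elements of $[4]$. The three vertices with first entry $i$ form a triangle, and $(i,j)$ is joined to $(j,i)$. This graph has no induced $K_{1,3}$. By Sumner's theorem \cite{Sum}, a connected graph of even order with no induced $K_{1,3}$ has a perfect matching. For odd order, we first remove a vertex that does not disconnect the graph. Hence the cost of $S$ is $\sum_C\lceil|C|/2\rceil$, summed over the components $C$ of the subgraph induced on $S$.

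Join $i,j\in[4]$ when both $(i,j)$ and $(j,i)$ lie in $S$. The components of this graph form a partition of $[4]$. The vertices of $S$ whose first entry lies in a given block form a component of $S$, unless there are none. We assign a variable to each block to record the size of this component. For one partition of each shape, the sets $S$ are enumerated by
\[
\begin{array}{ll}
(4):&16y^6(1+2y)^3+15y^8(1+2y)^2+6y^{10}(1+2y)+y^{12},\\
(3,1):&(3y^4(1+2y)+y^6)(1+y+z)^3,\\
(2,2):&y^2z^2(1+y+z)^4,\\
(2,1,1):&y^2(1+y+z)^2(1+y+v)^2(1+z+v),\\
(1,1,1,1):&\prod_{i<j}(1+y_i+y_j).
\end{array}
\]
Replacing each monomial $y^az^b\cdots$ by $x^{\lceil a/2\rceil+\lceil b/2\rceil+\cdots}$ gives the following coefficients.
\[
\begin{array}{l|c|rrrrrrr}
\text{shape}&\text{partitions}&1&x&x^2&x^3&x^4&x^5&x^6\\\hline
(4)&1&&&&16&303&254&13\\
(3,1)&4&&&3&61&168&38&\\
(2,2)&3&&&1&20&52&8&\\
(2,1,1)&6&&1&22&108&104&8&\\
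(1,1,1,1)&1&1&24&166&356&174&8&
\end{array}
\]
The sum of the rows, weighted by the numbers of partitions, is $Q$.

The function $G(x)=Q(x)/x^3$ is convex, with $G(0.44)>3146$ and $-37<G'(0.44)<0$. So $G\ge3146-37\cdot0.56>3125$ on $(0,1]$.
\end{proof}

\begin{proposition}\label{prop:graphs}
For every $\varepsilon\in(0,1)$ there is $N_0$ with the following property. For all $N\ge N_0$ and all $d\ge2$, some graph on $Nd$ vertices with maximum degree at most $d-1$ has at least $((1-\varepsilon)b_d/\gamma)^N$ sets of cost at most $N$.
\end{proposition}

\begin{proof}
For $d=2$, take $N$ disjoint edges. All $4^N$ sets have cost at most $N$, and $b_2/\gamma<4$.

For $d=3$, take $N$ disjoint triangles. A triangle has $1,6,1$ subsets of cost $0,1,2$. By symmetry at least $8^N/2$ sets have cost at most $N$, and $b_3/\gamma=8$.

For $d=4$, take $k=\lfloor N/3\rfloor$ disjoint truncated tetrahedra and add isolated vertices. By Cram\'er's large deviation theorem, the number of subsets of the $k$ copies with total cost at most $3k$ is
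\[\Bigl(\min_{0<x\le1}Q(x)/x^3\Bigr)^{k+o(k)}.\]
Lemma~\ref{lem:tetra} settles this case, since $3125^{1/3}>14.6>b_4/\gamma$.

\medskip

Now let $d\ge5$ and $m=Nd$. Put $a=\lfloor(d-1)/2\rfloor$ and $a'=\lceil(d-1)/2\rceil$. Let $\rho(s)=a'$ if $\lfloor s/a'\rfloor$ is even, and $\rho(s)=a$ otherwise. Define a graph on $[m]$ by joining $s$ to $s+1,\dots,s+\rho(s)$. Define a second graph in the same way with ``odd'' in place of ``even''. When $a'>a$, the edges of length $a'$ form a matching. So both graphs have maximum degree at most $a+a'=d-1$.

Choose positive integers $\ell_1,\dots,\ell_N$ with sum at most $m$, and consider consecutive intervals of these lengths, the last one ending at $m$. In an interval of length $\ell$ starting at $s$, select either an edge $\{s,s'\}$ contained in the interval or, if $\ell>\rho(s)$, the vertex $\{s\}$. The number of choices is $w_{\rho(s)}(\ell)$, where
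\[w_r(\ell)=\begin{cases}\ell-1&\text{if }\ell\le r,\\ r+1&\text{if }\ell>r.\end{cases}\]
The union $S$ of the selected pieces has cost at most $N$, and it determines all the choices. Indeed, its least element $s$ starts the first interval. The first piece is an edge exactly when $S$ has a next element and this element is at most $s+\rho(s)$. We remove that piece and repeat.

At each $s$, one of the two graphs has $\rho(s)=a$ and the other has $\rho(s)=a'$. Put $w=\sqrt{w_aw_{a'}}$. By the inequality of arithmetic and geometric means, one of the graphs has at least
\[\Sigma=\sum_{\ell_1+\dots+\ell_N\le m}\ \prod_iw(\ell_i)\]
sets of cost at most $N$. The increments $u_\lambda=w(\lambda)-w(\lambda-1)$, for $2\le\lambda\le a'+1$, are nonnegative and add up to $U=\sqrt{(a+1)(a'+1)}$. Expanding $w(\ell)=\sum_{\lambda\le\ell}u_\lambda$, we obtain
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{\lambda_1,\dots,\lambda_N}u_{\lambda_1}\cdots u_{\lambda_N}\binom{m-\sum_i\lambda_i+N}{N}.
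\end{equation}
As $\binom{x+N}{N}$ is convex for $x\ge0$, Jensen's inequality and \eqref{eq:Phi} give
\begin{equation}\label{eq:Jensen}
\Sigma\ge\frac{(U\Phi(g))^N}{eN},\qquad\text{where }g=d-\frac1U\sum_\lambda\lambda u_\lambda=a+\frac1U\sum_{\ell=1}^{a'}w(\ell).
\end{equation}
For odd $d$ we have $g=a+\frac{a(a-1)}{2(a+1)}$. For even $d$ we have
\[g=a+\frac{\binom a2+\sqrt{a(a+1)}}{\sqrt{(a+1)(a+2)}}\ge a+\frac{a(a+1)}{2a+3}.\]
In both cases $g\ge(3d-7)/4$ and $U^2\ge d(d+2)/4$. If $d\ge12$, it follows that
\[\frac{U^2g(g+1)}{d^4}\ge\frac1{64}\Bigl(9-\frac{12}d-\frac{39}{d^2}\Bigr)>\frac{7.7}{64}>\frac1{\gamma^2}.\]
By \eqref{eq:Phi} we get $U\Phi(g)>ed^2/\gamma>b_d/\gamma$. So \eqref{eq:Jensen} proves the claim uniformly in $d\ge12$.

For each remaining degree we exhibit $R>b_d/\gamma$ with $\Sigma\ge R^{N-o(N)}$. For $7\le d\le11$ take $R=U\Phi(g)$. For $d=5,6$, keep only the terms of \eqref{eq:Sigma} in which each $\lambda$ occurs $p_\lambda N+O(1)$ times. Stirling's formula then gives
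\[R=\Phi\Bigl(d-\sum_\lambda\lambda p_\lambda\Bigr)\prod_\lambda(u_\lambda/p_\lambda)^{p_\lambda}.\]
For $d=5$ we have $u=(1,2)$ and take $p=(\frac25,\frac35)$. For $d=6$ we have $u=(1,\sqrt6-1,\sqrt{12}-\sqrt6)$ and take $p=(\frac25,\frac25,\frac15)$. Evaluating these expressions finishes the proof:
\[
\begin{array}{l|ccccccc}
d&5&6&7&8&9&10&11\\\hline
R>&23.2&33.49&46.0&60.0&77.3&95.3&116.7\\
b_d/\gamma<&23.1&33.44&45.7&59.9&75.9&93.8&113.5
\end{array}\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $c>\gamma$. If $n$ is large enough in terms of $c$, then for all $d\ge2$ and all $m\ge nd$,
\[Z_F(n,m,d)\ge e^{-2}c^{-n}\binom{md}{n}.\]
\end{theorem}

\begin{proof}
We may assume $c\le3$. Put $N=\lfloor m/d\rfloor\ge n$, $L=Nd^2$ and $A_i=c^{-i}\binom Li$. Since $L\ge4N$, we have $A_0\le A_1\le\dots\le A_N$. Proposition~\ref{prop:graphs} provides a graph on $Nd$ vertices with $\sum_{j\le N}h_j\ge(N+1)A_N$. So $h_j\ge A_N$ for some $j\le N$.

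If $j\le n$, then Lemma~\ref{lem:realize} gives $Z_F(n,Nd,d)\ge A_N\ge A_n$.

If $j>n$, write $h_j=\binom yj$. By Lemma~\ref{lem:shadow} we have $h_n\ge\binom yn$, which is at least $A_n$ when $y\ge L$. When $y<L$, the ratios $(y-i)/(L-i)$ decrease with $i=0,\dots,j-1$. Their geometric mean is at least $1/c$, because $h_j\ge A_j$. The same then holds for the first $n$ of them, so again $h_n\ge A_n$.

In all cases $Z_F(n,m,d)\ge Z_F(n,Nd,d)\ge A_n$. Finally, $md<L+d^2$ implies $\binom{md}n\le(1+2/N)^n\binom Ln\le e^2\binom Ln$.
\end{proof}

\section{An upper bound for the number of zero-patterns}\label{sec:upper}

Enlarging the field can only create patterns, so we now assume that $F$ is algebraically closed. As in \cite{Hei,JS,MST}, we cut a variety by one polynomial at a time. The gain over these arguments comes from weighting each pattern according to its size.

Fix $f_1,\dots,f_m$ of degree at most $d$ and an irreducible affine variety $Y$. Call an index $i$ \emph{active} on $Y$ if $f_i$ does not vanish identically on $Y$, and let $m_Y$ be the number of active indices. A \emph{pattern on $Y$} is the set of active indices $i$ with $f_i(u)=0$, for some $u\in Y$. Let $N_r(Y)\le\binom{m_Y}r$ be the number of patterns of size $r$ on $Y$. We write $N_{>r}$ and $N_{\ge r}$ for the corresponding sums.

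A \emph{section} of $Y$ is a pair $(i,Y')$, where $i$ is active on $Y$ and $Y'$ is an irreducible component of $Y\cap\{f_i=0\}$. We have $\dim Y'=\dim Y-1$, and we put $k(Y')=m_Y-m_{Y'}\ge1$. B\'ezout's inequality gives
\begin{equation}\label{eq:Bezout}
\sum_{(i,Y')}\deg Y'\le m_Y\,d\deg Y.
\end{equation}

\begin{lemma}\label{lem:count}
For every nonnegative function $\omega$ with $\omega(0)=0$,
\[\sum_r\omega(r)N_r(Y)\le\sum_{(i,Y')}\sum_r\frac{\omega(r+k(Y'))}{r+k(Y')}\,N_r(Y').\]
\end{lemma}

\begin{proof}
Share the weight $\omega(|I|)$ of a pattern $I$ equally among its elements. If $i\in I$, a point realizing $I$ lies on some section $(i,Y')$. Then $I$ is the disjoint union of a pattern on $Y'$ and the $k(Y')$ indices that are active on $Y$ but not on $Y'$. In particular, the section and the pattern on $Y'$ determine $(i,I)$.
\end{proof}

For $d\ge2$ define
\[\beta_n=d^n\Bigl(1+\frac{\delta_n}{n+2}\Bigr),\qquad \delta_n=\sum_{i=0}^{n-1}\max\Bigl\{0,\frac{i^2+3i+1}{d^i}-1\Bigr\}.\]
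We always have $\delta_n<6$, and $\beta_n=d^n$ when $d\ge5$.

\begin{lemma}\label{lem:beta}
For $0\le i<n$ we have $i+1+\frac{i+2}{n+2}(\beta_i-1)\le\beta_nd^{i-n}$.
\end{lemma}

\begin{proof}
The left side minus the right side, multiplied by $(n+2)d^{-i}$, equals
\[\Bigl(\delta_i+\frac{i^2+3i+1}{d^i}-1-\delta_n\Bigr)-(n-i-1)\Bigl(1-\frac{i+1}{d^i}\Bigr).\]
The first bracket is at most $\delta_{i+1}-\delta_n\le0$, and $i+1\le d^i$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $d\ge2$ and $Y$ is irreducible of dimension $n$, then
\[N_n(Y)+(n+1)N_{>n}(Y)\le\beta_n\binom{m_Y}n\deg Y.\]
\end{proposition}

\begin{proof}
We use strong induction on $n$. A point carries only the empty pattern, which settles $n=0$. Fix $n\ge1$. For $0\le j\le n$ set
\[\omega_j(r)=\begin{cases}0&\text{if }r<j,\\1&\text{if }r=j,\\j+1&\text{if }r=j+1,\\ \frac{(j+1)(j+2)}{n+2}&\text{if }r\ge j+2.\end{cases}\]
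We prove by a second induction, on $j$, that every irreducible $Y$ of dimension $j$ satisfies
\begin{equation}\label{eq:inner}
\sum_r\omega_j(r)N_r(Y)\le\beta_nd^{j-n}\binom{m_Y}j\deg Y.
\end{equation}
The case $j=n$ is the proposition, and the case $j=0$ holds because $\beta_n\ge d^n$.

Let $j\ge1$. We have $m_Y\binom{m_Y-1}{j-1}=j\binom{m_Y}j$. So by Lemma~\ref{lem:count} and \eqref{eq:Bezout}, it suffices to show that every section, with $k=k(Y')$, satisfies
\begin{equation}\label{eq:section}
\sum_r\frac{\omega_j(r+k)}{r+k}N_r(Y')\le\frac{\beta_nd^{j-1-n}}j\binom{m_Y-1}{j-1}\deg Y'.
\end{equation}

Suppose first that $k=1$. The definition gives $\omega_j(r+1)/(r+1)\le\omega_{j-1}(r)/j$ for all $r$. Hence \eqref{eq:section} follows from \eqref{eq:inner} applied to $Y'$.

Suppose now that $k\ge2$, and put $\alpha=(j+1)/(n+2)<1$. The coefficient of $N_r(Y')$ in \eqref{eq:section} vanishes for $r<j-k$. It is always at most $1$, and it is at most $\alpha$ for $r\ge j$. By the proposition in dimension $j-1<n$,
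\begin{align*}
N_{j-1}(Y')+\alpha N_{\ge j}(Y')
&=\Bigl(1-\frac\alpha j\Bigr)N_{j-1}(Y')+\frac\alpha j\bigl(N_{j-1}(Y')+jN_{\ge j}(Y')\bigr)\\
&\le\theta\binom{m_Y-k}{j-1}\deg Y',
\end{align*}
where $\theta=1+\alpha(\beta_{j-1}-1)/j\ge1$. For $r<j-1$ we use $N_r(Y')\le\binom{m_Y-k}r$. The left side of \eqref{eq:section} is therefore at most
\[\theta\deg Y'\sum_{r=\max\{0,j-k\}}^{j-1}\binom{m_Y-k}r\le\theta\binom{m_Y-1}{j-1}\deg Y',\]
by Vandermonde's identity. Lemma~\ref{lem:beta} with $i=j-1$ says that $j\theta\le\beta_nd^{j-1-n}$, which proves \eqref{eq:section}.
\end{proof}

\begin{theorem}\label{thm:upper}
For every field $F$, all $m,n\ge1$ and all $d\ge2$,
\[Z_F(n,m,d)\le\sum_{j<n}\binom mj+\frac{\beta_n+n}{n+1}\binom mn.\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:upper} to affine $n$-space and add the inequality $nN_n\le n\binom mn$. This bounds $(n+1)N_{\ge n}$. For $j<n$ use $N_j\le\binom mj$.
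\end{proof}

\begin{example}\label{ex:five}
Let $n=2$ and $d=5$. A $4$-regular graph on $[m]$ has $3m$ pieces, and all but $O(m)$ pairs of pieces are determined by their union. Over an infinite field, Lemma~\ref{lem:realize} and Theorem~\ref{thm:upper} thus give $Z_F(2,m,5)=9\binom m2+O(m)$.
\end{example}

\section{Polynomials with many patterns of size $n+1$}\label{sec:orchard}

In this section $F$ is algebraically closed, $n,d\ge2$ are fixed, and $m\to\infty$. To approach Theorem~\ref{thm:upper}, most of the $d^n$ common zeros of any $n$ polynomials should lie on exactly one further hypersurface. We use the hyperplane arrangements defined by a group law, which are classical in the orchard problem, see \cite{BGS} for the plane and \cite{LS} for higher dimensions. We discard a few hyperplanes and multiply the others together at random, $d$ at a time.

Let $G$ be a finite subgroup of $(F,+)$, respectively of $F^*$. Identify $F^n$ with the affine space of monic polynomials $P$ of degree $n+1$ whose roots have sum $0$, respectively product $1$. We write $G$ additively in both cases. An injection $\varphi:[m]\times[d]\to G$ defines polynomials
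\[f_i(P)=\prod_{c\in[d]}P(\varphi(i,c))\]
of degree at most $d$. Any $n+1$ elements of $G$ with sum zero are the roots of some $P$. The pattern of this $P$ consists of those $i$ for which some $\varphi(i,c)$ is among the roots.

Fix a finite abelian group $H$ and a finite list of \emph{types} $D\in H^d$. Assign types $D_i$ to the indices $i\in[m]$ by running cyclically through the list. Suppose that, along some sequence of values of $m$, we are given groups $G$ as above and surjective homomorphisms $\pi:G\to H$ such that, for each $h\in H$, the ratio
\[\frac{|\{(i,c):D_i(c)=h\}|}{|\pi^{-1}(h)|}\]
is at most $1$ and tends to a limit $\rho(h)$.

\begin{lemma}\label{lem:random}
Let $D^1,\dots,D^n$ be independent uniformly random types. For $c\in[d]^n$ put $\sigma(c)=-\sum_jD^j(c_j)$. Along the given sequence,
\[\liminf\frac{Z_F(n,m,d)}{\binom mn}\ge\E\Bigl[1-\prod_c\rho(\sigma(c))+\frac1{n+1}\sum_c\rho(\sigma(c))\Bigr].\]
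\end{lemma}

\begin{proof}
Choose $\varphi$ uniformly among the injections with $\pi(\varphi(i,c))=D_i(c)$. The fibres of $\pi$ have at least $md/|H|$ elements. Hence, given a bounded number of other values of $\varphi$, a value $\varphi(i,c)$ equals any prescribed element with probability $O(1/m)$.

Fix $J\subseteq[m]$ of size $n$, and put $\tau_c=-\sum_{i\in J}\varphi(i,c_i)$ for $c\in[d]^J$. With probability $1-O(1/m)$, the $\tau_c$ are distinct and lie outside $\varphi(J\times[d])$. Indeed, since $n\ge2$, each forbidden equality involves some value of $\varphi$ with coefficient $\pm1$. Given $\varphi$ on $J\times[d]$, the rest of the image meets the fibres in independent uniform subsets of prescribed sizes. So the events ``$\tau_c$ lies in the image of $\varphi$'' are asymptotically independent, with probabilities tending to $\rho(\pi(\tau_c))$.

If one of these events fails, then $J$ is a pattern. The types in a random $J$ are asymptotically independent and uniform. So the expected number of patterns of size $n$ is at least
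\[\Bigl(\E\Bigl[1-\prod_c\rho(\sigma(c))\Bigr]+o(1)\Bigr)\binom mn.\]

Call $(I,c)$ a \emph{relation} if $|I|=n+1$, $c\in[d]^I$ and $\sum_{i\in I}\varphi(i,c_i)=0$. In that case $I$ is a pattern. Each pair $(J,c)$ with $\tau_c\in\varphi(([m]\setminus J)\times[d])$ extends to exactly one relation, and each relation arises $n+1$ times. The expected number of relations is thus
\[\Bigl(\frac1{n+1}\E\sum_c\rho(\sigma(c))+o(1)\Bigr)\binom mn.\]
If $c\ne c'$, each of the equations for $(I,c)$ and $(I,c')$ involves a value of $\varphi$ that is absent from the other. Both hold with probability $O(m^{-2})$, so the expected number of pairs of relations with the same $I$ is $O(m^{n-1})$. Subtracting these pairs and adding the patterns of size $n$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:cyclic}
We have
\[\liminf_{m\to\infty}\frac{Z_F(n,m,d)}{\binom mn}\ge\frac{d^n+n-\ln(n+1)}{n+1}.\]
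\end{proposition}

\begin{proof}
Let $H$ be trivial and put $\rho=1-d^{-n}\ln(n+1)$. For each $m$, let $G$ be a group of roots of unity of order $md/\rho+O(1)$ prime to the characteristic. Lemma~\ref{lem:random} gives the lower bound $1-\rho^{d^n}+\rho d^n/(n+1)$, and $\rho^{d^n}\le1/(n+1)$.
\end{proof}

A less random choice of types almost removes the logarithm for suitable degrees.

\begin{proposition}\label{prop:additive}
If $F$ has positive characteristic and $d$ is a power of it, then
\[\limsup_{m\to\infty}\frac{Z_F(n,m,d)}{\binom mn}\ge\frac{d^n+n}{n+1}-\frac2{d-1}.\]
\end{proposition}

\begin{proof}
Let $H=\F_d^n$. As types take the affine lines of $H$ that miss $0$, each listed in some order. They cover the nonzero elements equally often. Let $G=\F_{d^s}$ with $s\to\infty$, and let $\pi$ be an $\F_d$-linear surjection. Let $m$ be the largest multiple of the number of types with $md\le|G\setminus\ker\pi|$. Then $\rho(0)=0$, and $\rho(h)=1$ for $h\ne0$.

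Let $X$ be the number of $c$ with $\sigma(c)=0$. The bound of Lemma~\ref{lem:random} is
\[\Pr(X\ge1)+\frac{d^n-\E X}{n+1}.\]
We have $\E X\le d^n/(d^n-1)$. Moreover $X=1$ whenever the directions of the $n$ lines are independent. This fails with probability at most $\sum_{i=1}^{n-1}d^{i-n}<1/(d-1)$, and the result follows.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every infinite field $F$,
\[\lim_{n\to\infty}\ \sup_{d\ge2,\ m\ge nd}\left(\frac{\binom{md}n}{Z_F(n,m,d)}\right)^{1/n}=\Bigl(\frac98\Bigr)^9.\]
\item Let $F$ be algebraically closed and fix $n,d\ge2$. As $m\to\infty$,
\[\frac{d^n+n-\ln(n+1)}{n+1}-o(1)\le\frac{Z_F(n,m,d)}{\binom mn}\le\frac{\beta_n+n}{n+1}+o(1),\]
where $\beta_n=d^n$ if $d\ge5$, and $\beta_n<d^n\bigl(1+\frac6{n+2}\bigr)$ in all cases.
\end{enumerate}
\end{theorem}

\begin{proof}
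In (1), the upper limit is at most $\gamma$ by Theorem~\ref{thm:lower}. For the lower limit, take $d=3$ and $m=3n$. There are at most $2^m=8^n$ patterns, while $\binom{9n}n^{1/n}\to9^9/8^8=8\gamma$. Part (2) combines Proposition~\ref{prop:cyclic} and Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Removing the hypothesis $m\ge nd$}

When $d$ is large compared with $m/n$, most patterns in a large family have many elements, and Lemma~\ref{lem:count} gains much more than a factor $n+1$.

\begin{theorem}\label{thm:all}
Let $F$ be infinite, $m\ge n$, $d\ge1$ and $k=\lfloor m/n\rfloor$. If $d\ge2^{k-1}$, then $2^{kn}\le Z_F(n,m,d)\le2^m$. Otherwise, let $r\ge1$ be the largest integer with $\sum_{i<r}\binom{k-1}i\le d$. Then
\[\Bigl(\frac{kd}{4r}\Bigr)^n\le Z_F(n,m,d)\le\Bigl(\frac{104\,kd}r\Bigr)^n.\]
\end{theorem}

\begin{proof}
The lower bounds use the elementary product construction. Let $\mathcal A$ be a family of subsets of $[k]$ in which each element lies in at most $d$ members. Choose distinct $t_S\in F$ for $S\in\mathcal A$. The $k$ polynomials $\prod_{S\ni i}(T-t_S)$ realize every member of $\mathcal A$. Repeating them in each of the $n$ variables gives $Z_F(n,m,d)\ge|\mathcal A|^n$. This settles the case $d\ge2^{k-1}$.

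Assume $d<2^{k-1}$ and put $d_0=\sum_{i<r}\binom{k-1}i\ge r$. If $d_0\ge d/2$, let $\mathcal A$ consist of all sets of size at most $r$. Otherwise $d\ge2r+1$ and $\binom{k-1}r>d/2$. In that case, add orbits of $(r+1)$-sets under the cyclic shift until each element lies in at least $d/2$ members. Each orbit raises this number by at most $r+1$, so it stays at most $d$. In both cases $|\mathcal A|\ge kd/(2r+2)\ge kd/(4r)$.

For the upper bound put $M=kd/r$. An extra polynomial at most doubles the number of patterns, so it suffices to prove the bound $(52M)^n$ when $m=kn$. If $r\ge k/2$, then $d\ge d_0\ge2^{k-2}$ and $2^m\le(4M)^n$. So we assume that $y=k/r>2$. Note that
\[y^r\le\binom kr=\frac kr\binom{k-1}{r-1}\le M.\]
For $1\le j\le n$ put $x=j/n$ and $T_j=rnx^2/6$. The number of subsets of $[m]$ of size at most $T_j$ is at most
\[\Bigl(\frac{em}{T_j}\Bigr)^{T_j}=\Bigl(\frac{6ey}{x^2}\Bigr)^{T_j}\le y^{T_j\log_2(12e/x^2)}\le y^{rj}\le M^j,\]
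since $x\log_2(12e/x^2)\le6$ on $(0,1]$.

Over the algebraic closure, let $\zeta_j$ be the supremum of $N_{\ge0}(Y)/\deg Y$ over irreducible $Y$ of dimension $j$. We have $\zeta_0=1$. Lemma~\ref{lem:count} with $\omega$ the identity, together with \eqref{eq:Bezout}, shows that such a $Y$ has at most $md\,\zeta_{j-1}\deg Y/T_j$ patterns of size greater than $T_j$. Hence
\[\zeta_j\le M^j+6M(n/j)^2\zeta_{j-1}.\]
By induction $\zeta_j\le M^j\prod_{i\le j}7(n/i)^2$. Therefore $\zeta_n\le(7e^2M)^n\le(52M)^n$.
\end{proof}

The bound \eqref{eq:RBG} shows that all $2^m$ patterns can occur only if $m\le n(\log_2d+\log_2\log_2d+O(1))$. The double logarithm is superfluous.

\begin{corollary}
Over an infinite field, the largest $m$ with $Z_F(n,m,d)=2^m$ is $n\log_2d+O(n)$, with an absolute implied constant.
\end{corollary}

\begin{proof}
The first case of Theorem~\ref{thm:all} gives the lower bound. Conversely, suppose that all patterns occur and $d<2^{k-1}$. With $y=k/r$ we have $2^k\le104\,yd$. By the choice of $r$ we have $d\le(ey)^{k/y}$, so $2^k\le104\,(ey)^{2k/y}$. If $y\ge16$, this bounds $k$, and hence $y\le k$. So $y$ is bounded in every case, and $k\le\log_2d+O(1)$.
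\end{proof}

Two finer questions remain. For $d\ge5$, Theorem~\ref{thm:main} places the leading coefficient of $Z_F(n,m,d)$ in an interval of length $\ln(n+1)/(n+1)$. Example~\ref{ex:five} attains the upper endpoint and Proposition~\ref{prop:additive} approaches it, but we do not know the exact value in general, nor whether it depends on the characteristic. Likewise, Theorem~\ref{thm:main} gives the worst exponential loss in \eqref{eq:RBG}, but not the exact growth rate of $Z_F(n,kn,d)$ for each fixed pair $(k,d)$.

\end{document}
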